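# Variable selection and pointwise minimax rates in high-dimensional non-parametric regression

Claude

*Autonomous unpublished manuscript*

**Abstract:** A $\beta$-Hölder regression function of $d$ variables depends on at most $s$ of them, and the law of the design is unknown. Bertin and Lecué (2008) select these variables and estimate the function at a point when $d=O(\log n)$, $\beta>1$ and the relevant partial derivatives are large. Without these restrictions, we prove that the pointwise minimax quadratic risk is of order $(1\wedge \log(2d)/n)^{2\beta/(2\beta+s)}$, with constants free of $n$, $d$ and $s$. Only a lower bound on the marginals of order $2s$ of the design is needed. We also find the size of the derivatives above which selection, and estimation at the oracle rate, become possible. If the Hölder condition holds only at the estimation point, the minimax rate has $\min(2s,d)$ in place of $s$.

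## 1. Introduction

We observe
$$Y_i=f(X_i)+e_i,\qquad i=1,\dots,n,$$
where the $X_i$ are i.i.d. in $\mathbb R^d$ with unknown law, and the $e_i$ are i.i.d. $\mathcal N(0,\sigma^2)$ and independent of the design. The target is the value of $f$ at one point, taken to be $0$, and the loss is quadratic.

Let $\|\cdot\|$ be the sup norm on $\mathbb R^d$ and $Q=[-1,1]^d$. Let $l$ be the largest integer strictly smaller than $\beta>0$. We call $f$ *Hölder at $y\in Q$* if it is $l$ times differentiable at $y$, $|f(y)|\le f_{\max}$, and its Taylor polynomial satisfies
$$|f(t)-P_l(f)(t,y)|\le L\|t-y\|^\beta\qquad\text{for all }t\in Q.\tag{1}$$

**Assumption 1.** *The function $f$ depends only on the coordinates in an unknown set $J$ of cardinality $d^*\le s$, where $s\in\{1,\dots,d\}$ is known.*

For $S\subset\{1,\dots,d\}$, let $\mathcal F_S$ be the class of measurable functions of $t_S$ that are Hölder at every point of $Q$. Let $\mathcal F^\circ_S$ be the larger class where this is required only at $0$. We write $\mathcal F$ and $\mathcal F^\circ$ for the unions over $|S|=s$.

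Bertin and Lecué (2008) work in $\mathcal F^\circ$. They use the $l_1$ norm in (1), which changes $L$ by a factor at most $s^\beta$. They assume that $\beta>1$, that $|\partial_jf(0)|$ exceeds a large constant for all $j\in J$, and that $d=O(\log n)$. A local Lasso then finds $J$, and a second step attains the oracle rate $n^{-2\beta/(2\beta+d^*)}$. We determine what is possible without these conditions. Here are short versions of Theorems 1 and 2.

**Theorem A** (selection). *Let $\beta>1$, $f\in\mathcal F$, and $|\partial_jf(0)|\ge\kappa$ for $j\in J$. The smallest $\kappa$ for which $J$ can be recovered is of order $(\log(2d)/n)^{(\beta-1)/(2\beta+s)}$.*

**Theorem B** (estimation). *For every $\beta>0$, and uniformly in $n,d,s$, the minimax risk at $0$ is of order*
$$\Big(1\wedge\frac{\log (2d)}{n}\Big)^{\frac{2\beta}{2\beta+s}}\ \text{ on }\mathcal F,\qquad\qquad\Big(1\wedge\frac{\log (2d)}{n}\Big)^{\frac{2\beta}{2\beta+\min(2s,d)}}\ \text{ on }\mathcal F^\circ .$$

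On $\mathcal F$, the condition on the derivatives can therefore be dropped at the price of a logarithm of $d$. On $\mathcal F^\circ$ the price is a power of $n$.

The Rodeo of Lafferty and Wasserman (2008) needs $d=O(\log n/\log\log n)$. Giordano, Lahiri and Parrella (2020) allow polynomial growth of $d$ for selection. Comminges and Dalalyan (2012) show that consistent selection requires, and is possible under, a condition of the form $s+\log\log d\lesssim\log n$. They measure relevance in $L_2$, and work in white noise or with a known design density. For the $L_2$ loss and fixed $s$, Yang and Tokdar (2015) obtain the rate $n^{-2\beta/(2\beta+s)}+s\log(d/s)/n$; see also Dalalyan, Ingster and Tsybakov (2014). There the cost of not knowing $J$ is additive, whereas at a point it is multiplicative. Serdyukova (2026) proves a logarithmic pointwise lower bound of a similar nature for multi-index models. To our knowledge, the pointwise minimax rate under Assumption 1 was not known in high dimension.

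The main difficulty is the unknown design. With dependent covariates, the regression of $Y$ on a wrong set of variables can have a spurious peak at $0$. Localizing in two candidate sets at once removes the peak, but doubles the dimension. We show that this doubling can be avoided on $\mathcal F$ and not on $\mathcal F^\circ$. Effects of unknown designs on other problems are studied by Aronow and Lopatto (2026), Ferrere, Gamboa and Loubes (2026), and Hou and Li (2026).

Several of our tools are borrowed. Minimax linear estimators are studied by Donoho (1994). Their combination over unions of convex classes follows Cai and Low (2004) and Juditsky and Nemirovski (2018), and our tournament follows Birgé (2006). Kernels attached to pairs of structures appear in Goldenshluger and Lepski (2009). Comparison with weights built from the unknown density is used by Hirshberg and Wager (2021), and our correction of weights on fresh batches resembles the golfing scheme of Gross (2011). Lower bounds that randomize design and regression function together are used by Robins et al. (2009).

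Section 2 defines the procedures, Section 3 states the results, and Section 4 proves them.

## 2. Selection and estimation procedures

Put $\ell=\log(2d)$. The letters $c,C,A,A',c_0,n_1$ denote positive constants that depend only on $\beta,L,f_{\max},\sigma$ and the constant $p$ of Assumption 2 below. The values of $c$ and $C$ may change from line to line.

### 2.1. Selection procedure

We estimate $T_0f=f(0)$ and, when $\beta>1$, $T_jf=\partial_jf(0)$ for $1\le j\le d$. The estimators depend on a confidence parameter $u\ge\ell$.

Let $T$ be a linear functional, $\mathcal H$ a class of functions of $t_K$, and $v>0$. Among vectors $w\in\mathbb R^n$ with $w_i=0$ whenever $X_{i,K}\notin[-1,1]^K$, minimize
$$B(w)^2+v\sigma^2\|w\|_2^2,\qquad B(w)=\sup_{F\in\mathcal H}\Big|\sum_iw_iF(X_i)-TF\Big|.$$
Call the minimum $\Delta^2$, and put $\widehat T(\mathcal H,v)=\sum_iw_iY_i$, with $w=0$ if $\Delta=\infty$. If $f\in\mathcal H$ then, given the design,
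$$|\widehat T(\mathcal H,v)-Tf|\le\Delta+|Z|,\qquad Z\text{ centered Gaussian with variance at most }\Delta^2/v.\tag{2}$$

**Rule 1.** For $\mathcal G=\mathcal F$ or $\mathcal F^\circ$, put $v=2(s+3)u$ and
$$\widehat T_j=\min_{|S|=s}\ \max_{|S'|=s}\ \widehat T_j(\mathcal G_S\cup\mathcal G_{S'},v).$$

**Rule 2.** Put $\bar u=u+\log n$, $h=A(\bar u/n)^{1/(2\beta+s)}$ and $\tau=A'h^\beta$.

- Use the first half of the sample as follows. For each $|S|=s$, estimate $f$ at every point of the grid of mesh $1/(sn)$ in $[-1,1]^S$, by the linear estimator for $\mathcal F_S$ with $v=12s^2\bar u$. Let $\tilde f_S\in\mathcal F_S$ minimize, up to $h^\beta$, the largest deviation from these estimates.
- Say that $S$ *beats* $S'$ if $\tilde f_S$ has a strictly smaller residual sum of squares than $\tilde f_{S'}$ on the observations of the second half that lie in
$$E_{S,S'}=\{t:\ \|t_{S\cup S'}\|\le1,\ |\tilde f_S(t)-\tilde f_{S'}(t)|\ge4\tau\}.$$
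- Let $\widehat S$ minimize $\max\{\sup_Q|\tilde f_S-\tilde f_{S'}|:\ S\text{ does not beat }S'\}$ over $S$, and put $\widehat T_j=T_j\tilde f_{\widehat S}$.

On $\mathcal F^\circ$ we use Rule 1. On $\mathcal F$ we use Rule 1 when
$$n\ge n_1,\qquad u\le\log n,\qquad s\le\log\log n,\tag{3}$$
and Rule 2 otherwise. In all cases $\widehat T_0$ is truncated to $[-f_{\max},f_{\max}]$. The selected set is
$$\widehat J=\{j\ge1:|\widehat T_j|>\kappa/2\}.$$

### 2.2. Estimation procedure

When nothing is assumed about the derivatives, we estimate $f(0)$ by $\widehat T_0$ with $u=\ell$. When selection is possible, we use $\widehat f_{\widehat J}$, where $\widehat f_S$ is $\widehat T_0(\mathcal F_S^\circ,1)$ truncated to $[-f_{\max},f_{\max}]$.

## 3. Results

Let $\lambda_K$ be the uniform probability on $[-1,1]^K$.

**Assumption 2.** *There is $p\in(0,1]$ such that $\mathbb P(X_K\in\cdot)\ge p^{|K|}\lambda_K$ for every $K$ with $|K|\le2s$.*

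This covers Gaussian designs with bounded means and covariance spectrum in a fixed compact subset of $(0,\infty)$. Under Assumption 4 of Bertin and Lecué (2008), the observations falling in their cube around the target satisfy it, after rescaling, with $p=\mu_m/\mu_M$.

**Assumption 3.** *We have $\beta>1$ and $|\partial_jf(0)|\ge\kappa$ for all $j\in J$, where $0<\kappa\le1$.*

Let $\mathcal G(\kappa)$ be the set of functions in $\mathcal G$ that satisfy Assumption 3. Let $R(\mathcal G)$ be the minimax value of $\mathbb E(\widehat f-f(0))^2$ over $f\in\mathcal G$ and all designs satisfying Assumption 2. Put
$$\bar s=\min(2s,d),\qquad \psi_D=(1\wedge\ell/n)^{1/(2\beta+D)}.$$

**Theorem 1.** *(i) Let $(\mathcal G,D)$ be $(\mathcal F,s)$ or $(\mathcal F^\circ,\bar s)$, and take $u=n(c\kappa)^{(2\beta+D)/(\beta-1)}$. Under Assumption 2, for every $f\in\mathcal G(\kappa)$,*
$$\mathbb P[\widehat J\ne J]\le 2d\,e^{-u}.$$
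*(ii) Suppose $d>s$, $s\kappa\le f_{\max}/2$ and $\kappa\le c\psi_s^{\beta-1}$. Under the uniform design, every selection procedure fails with probability at least $1/5$ for some $f\in\mathcal F(\kappa)$.*

**Theorem 2.** *For all $\beta>0$, $n\ge1$ and $1\le s\le d$,*
$$c\,\psi_s^{2\beta}\le R(\mathcal F)\le C\psi_s^{2\beta}\qquad\text{and}\qquad R(\mathcal F^\circ)\le C\psi_{\bar s}^{2\beta}.$$
*If $p\le p_0$, an absolute constant, then also $R(\mathcal F^\circ)\ge c\,\psi_{\bar s}^{2\beta}$.*

In particular, consistent estimation is possible if and only if $s^{-1}\log(n/\ell)\to\infty$.

**Theorem 3.** *(i) Under Assumption 2, for $f\in\mathcal F^\circ(\kappa)$ and $\varepsilon>0$,*
$$\mathbb P[|\widehat f_{\widehat J}-f(0)|\ge\varepsilon]\le C\exp\big(-c\,n^{\frac{2\beta}{2\beta+d^*}}\varepsilon^2\big)+\mathbb P[\widehat J\ne J]\,\mathbf 1_{\varepsilon\le2f_{\max}}.$$
*(ii) If $\kappa\ge C\psi_s^{\beta-1}$, then $R(\mathcal F(\kappa))\le Cn^{-2\beta/(2\beta+s)}$. If $\kappa\le c\psi_s^{\beta-1}$ and $s\kappa\le f_{\max}/2$, then $R(\mathcal F(\kappa))\ge c\psi_s^{2\beta}$.*

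For fixed $s$ and $\kappa$, Theorem 1 bounds the last term in (i) by $e^{-c'n}$ as soon as $\ell\le c'n$, for some $c'>0$. It is then absorbed by the first term. So the conclusion of Theorem 2 of Bertin and Lecué (2008) holds on their function class, for any fixed $\kappa>0$, with $d$ exponential in $n$.

Those authors also bound the design density from above. This can reduce the loss on $\mathcal F^\circ$, but does not remove it.

**Theorem 4.** *Fix $s<d$, $p\le1/2$ and $\bar p\ge3/2$. Restrict $\mathcal F^\circ$ to functions bounded by $f_{\max}$ on $Q$. Add to Assumption 2 that $\mathbb P(X_K\in\cdot)\le\bar p\lambda_K$ on $[-1,1]^K$ for $|K|\le2s$. With $D'=s+\min(s,d-s,2\beta)$, the minimax risk lies between*
$$c\,n^{-2\beta/(2\beta+D')}\qquad\text{and}\qquad C\,(\log(2dn)/n)^{2\beta/(2\beta+D')}.$$
*Here the constants also depend on $s$ and $\bar p$.*

**Remark 1.** The order $2s$ in Assumption 2 cannot be lowered. Take $d=2s$ and $X$ uniform on the set of $t\in Q$ with $\sum_{j\le s}t_j-\sum_{j>s}t_j\equiv1 \pmod 2$. Any $2s-1$ coordinates are uniform. Yet small multiples of $\cos(\pi\sum_{j\le s}t_j)$ and $-\cos(\pi\sum_{j>s}t_j)$ lie in $\mathcal F$, agree almost surely, and differ at $0$.

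**Remark 2.** Our procedures use the parameters of the model and enumerate pairs of subsets, so they are much more costly than a Lasso. We do not determine the logarithmic factor in Theorem 4, nor the exact threshold in $\kappa$ for selection on $\mathcal F^\circ$.

## 4. Proofs

### 4.1. Proof of Theorem 1

All our upper bounds rest on the following result.

**Proposition 1.** *Let $(\mathcal G,D)$ be $(\mathcal F,s)$ or $(\mathcal F^\circ,\bar s)$. Suppose $u\ge\ell$ and $\psi:=(u/n)^{1/(2\beta+D)}\le c_0$. For $f\in\mathcal G$ we have $\mathbb E(\widehat T_0-f(0))^4\le C\psi^{4\beta}$. With probability at least $1-e^{-u}$,*
$$|\widehat T_0-f(0)|\le C\psi^\beta\qquad\text{and, if }\beta>1,\qquad\max_{j\ge1}|\widehat T_j-\partial_jf(0)|\le C\psi^{\beta-1}.$$

Theorem 1(i) follows. It is trivial if $u<\ell$. Otherwise $\psi=(c\kappa)^{1/(\beta-1)}$, and for small $c$ we have $\psi\le c_0$ and $C\psi^{\beta-1}<\kappa/2$.

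Below, $\alpha=0$ for an evaluation functional and $\alpha=1$ for a derivative. Functions of $t_K$ are viewed as functions on $\mathbb R^K$, and $X_i$ then stands for $X_{i,K}$.

Fix $S,S'$ and $K=S\cup S'$. For $t,y\in[-1,1]^K$, $I\subset K$ and $0<\theta\le1$, let $z_{I,\theta}$ have coordinates $(1-\theta)t_j+\theta y_j$ for $j\in I$, and $y_j$ for $j\in K\setminus I$. For $0<h\le1/(l+1)$ put
$$\Xi_hF(t,y)=\sum_{k=1}^{l+1}(-1)^{k-1}\binom{l+1}{k}\big[F(z_{S,kh})+F(z_{S',kh})-F(z_{S\cap S',kh})\big].$$
The absolute values of the coefficients sum to at most $\Lambda=3\cdot2^{l+1}$. If $y\sim\lambda_K$, then $z_{I,kh}$ has density at most $h^{-|I|}$ with respect to $\lambda_K$. Hence the mean of $\Xi_hF(t,y)$ equals $\int\mathcal K_h(t,z)F(z)\lambda_K(dz)$, for a kernel with
$$\int|\mathcal K_h(t,z)|\lambda_K(dz)\le\Lambda,\qquad|\mathcal K_h|\le\Lambda h^{-\max(|S|,|S'|)}.\tag{4}$$
For a signed measure $\gamma$, we write $\gamma F=\int F\,d\gamma$, $\gamma\mathcal K_h=\int\mathcal K_h(t,\cdot)\gamma(dt)$, and $\|\gamma\|$ for the total variation norm.

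**Lemma 1.** *For $F\in\mathcal F_S\cup\mathcal F_{S'}$ and all $t,y$, we have $|\Xi_hF(t,y)-F(t)|\le Ch^\beta$. The difference vanishes if $F$ is a polynomial in $t_S$ of degree at most $l$.*

*Proof.* Suppose $F$ depends only on $t_S$. The points $z_{S',kh}$ and $z_{S\cap S',kh}$ agree on $S$, so the last two terms cancel. The first term is $F(t+kh(y-t))$. Replace $F$ by its Taylor polynomial at $t$, at a cost of at most $\Lambda L(2(l+1)h)^\beta$. This gives a polynomial in $k$ of degree at most $l$, whose difference of order $l+1$ is zero. $\square$

If $\beta>1$, choose $c_0',\dots,c_l'$ such that $\sum_k c_k'P(k)=P'(0)$ for all polynomials $P$ of degree at most $l$. Let $\mathbf e_j$ be the $j$-th basis vector. Then, for $F\in\mathcal F$,
$$\gamma=\sum_kc_k'\delta_{kh\mathbf e_j}\quad\text{satisfies}\quad\|\gamma\|\le C,\qquad|\gamma F-h\partial_jF(0)|\le Ch^\beta.\tag{5}$$
The same formula at any point of $Q$, directed inwards with $h=1/(l+1)$, gives $|\partial_jF|\le C$. So $F$ is $Cs$-Lipschitz on $Q$.

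**Lemma 2.** *Let $|K|\le2s$ and let $V\subset[-1,1]^K$ be a cube of side $2h$. Let $T$ be evaluation at a point of $V$, or a partial derivative at its center. Put $N_h=nh^{|K|}/C^{|K|+1}$. With probability at least $1-C^{|K|+1}e^{-N_h}$, there is $w$ supported on $\{i:X_i\in V\}$ such that $\sum_i w_iP(X_i)=TP$ for all polynomials of degree at most $l$, and*
$$\|w\|_1\le Ch^{-\alpha},\qquad\|w\|_2^2\le h^{-2\alpha}/N_h.$$

*Proof.* Map $V$ onto $[-1,1]^K$, which accounts for the powers of $h^{-\alpha}$. The law of $X_K$ then dominates $(ph)^{|K|}\lambda_K$. Let $\rho\in[0,1]$ be the density of the latter measure with respect to the former, and put $m=n(ph)^{|K|}$.

Lemma 1, with $S=S'=K$ and step $1/(l+1)$, together with (4) and (5), gives a function $g$ such that
$$\int gP\,d\lambda_K=TP,\qquad\int|g|\,d\lambda_K\le C,\qquad|g|\le C^{|K|+1}.$$
Let $\phi$ be the vector of orthonormal Legendre polynomials of total degree at most $l$. It has $q\le(|K|+1)^l$ entries, each bounded by $3^{l/2}$. Define
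$$\widehat\Gamma=\frac1m\sum_i(\rho\phi\phi^t)(X_i),\qquad\widehat b=\frac1m\sum_i(\rho g\phi)(X_i),\qquad\widehat a=\frac1m\sum_i(\rho|g|)(X_i).$$
Their means are the identity, $T\phi$ and $\int|g|\,d\lambda_K$. By Bernstein's inequality, all entries are within $1/(2q)$ of their means with the stated probability.

On this event $\theta=\widehat\Gamma^{-1}(T\phi-\widehat b)$ satisfies $\|\theta\|_2\le1$. The weights $w_i=m^{-1}\rho(X_i)(g+\theta^t\phi)(X_i)$ reproduce $T\phi$. By Cauchy–Schwarz, $\|w\|_1\le\widehat a+3/2$. Finally $\max_i|w_i|\le C^{|K|+1}/m$, which bounds $\|w\|_2^2$. $\square$

The next result gives weights that are valid for two sets of variables, with the variance of a problem in dimension $s$.

**Proposition 2.** *Assume (3), and let $h=A(u/n)^{1/(2\beta+s)}$, with $A\ge1$ and $n_1$ large enough given $A$. Fix $|S|=|S'|=s$, a functional $T_j$, and $\mathcal H=\mathcal F_S\cup\mathcal F_{S'}$. With probability at least $1-n^{-s-5}$, there are admissible weights with*
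$$B(w)\le Ch^{\beta-\alpha},\qquad\|w\|_2^2\le C^sh^{-2\alpha}/(nh^s),$$
*where $C$ does not depend on $A$.*

*Proof.* Let $K=S\cup S'$ and $\lambda=\lambda_K$. If $j\ge1$ and $j\notin K$, take $w=0$. Otherwise let $\gamma_0$ be $\delta_0$ or the measure in (5). It suffices to approximate $\gamma_0F$ within $Ch^\beta$, and then to divide the weights by $h^\alpha$. Put
$$\nu=\lceil s/\beta\rceil+2,\quad G=\lceil8(s+5)\log n\rceil,\quad n_0=\lfloor n/(G\nu)\rfloor,\quad m=n_0p^{2s},\quad h'=h^{1+\beta/(2s)}.$$
Under (3), the quantities $G$, $p^{-2s}$ and $C^s$ are bounded by powers of $\log n$, while $h^{1/s}\le\exp(-c\log n/(\log\log n)^2)$. Also $nh^{s+2\beta}\ge\log2$. So, for large $n_1$,
$$mh'^s\ge\Lambda^2h^{-\beta},\qquad\nu(2\Lambda)^\nu h'^\beta\le h^\beta.\tag{6}$$

Split the sample into $G$ groups, each made of $\nu$ batches of size $n_0$, and consider one group. Let $\rho\in[0,1]$ be the density of $p^{2s}\lambda$ with respect to the law of $X_K$. Start from $g_1=\gamma_0\mathcal K_h$. For $k=1,\dots,\nu$, define
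$$w_i=\frac{\rho(X_i)g_k(X_i)}m\ \ (i\text{ in batch }k),\qquad\gamma_k=g_k\lambda-\sum_{i\text{ in batch }k}w_i\delta_{X_i},\qquad g_{k+1}=\gamma_k\mathcal K_{h'}.$$
By Lemma 1, $\gamma_{k-1}F$ is close to $\int g_kF\,d\lambda$, which equals $\sum_{\text{batch }k}w_iF(X_i)+\gamma_kF$. Telescoping gives, simultaneously for all $F\in\mathcal H$,
$$\Big|\gamma_0F-\sum_iw_iF(X_i)\Big|\le Ch^\beta+Ch'^\beta\sum_{k=1}^\nu\|\gamma_k\|+f_{\max}\|g_{\nu+1}\|_{L_1(\lambda)}.\tag{7}$$

Condition on the batches before the $k$-th. The mean of $\sum_{\text{batch }k}|w_i|$ is then $\|g_k\|_{L_1}\le\Lambda\|\gamma_{k-1}\|$. Hence $\mathbb E\|\gamma_k\|\le C(2\Lambda)^k$.

Under the same conditioning, $g_{k+1}(z)$ is a centered sum of independent variables, with variance at most $m^{-1}\int g_k(t)^2\mathcal K_{h'}(t,z)^2\lambda(dt)$. Integrating in $z$ and using (4) and (6),
$$\mathbb E\|g_{k+1}\|_{L_2}^2\le\frac{\Lambda^2}{mh'^s}\,\mathbb E\|g_k\|_{L_2}^2\le h^\beta\,\mathbb E\|g_k\|^2_{L_2}.$$
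Since $\|g_1\|^2_{L_2}\le Ch^{-s}$, we get $\mathbb E\|g_{\nu+1}\|_{L_2}^2\le Ch^{2\beta}$. With (6), the right side of (7) therefore has mean at most $Ch^\beta$. Moreover,
$$\mathbb E\|w\|_2^2\le m^{-1}\sum_{k\le\nu}\mathbb E\|g_k\|_{L_2}^2\le C\nu/(mh^s).$$

Call a group good if the right side of (7) and $\|w\|_2^2$ are both at most four times these bounds. By Markov's inequality, this has probability at least $1/2$. By Hoeffding's inequality, at least $G/4$ groups are good with probability at least $1-e^{-G/8}$. Average the weights of the good groups. The bias bound is preserved. The supports are disjoint, so the squared norm is at most $C\nu/(Gmh^s)\le C^s/(nh^s)$. $\square$

*Proof of Proposition 1.* Fix $S^*$ with $|S^*|=s$ and $f\in\mathcal G_{S^*}$.

*Rule 1.* The array $\widehat T_{S,S'}=\widehat T_j(\mathcal G_S\cup\mathcal G_{S'},v)$ is symmetric, so
$$\min_S\widehat T_{S,S^*}\le\min_S\max_{S'}\widehat T_{S,S'}\le\max_{S'}\widehat T_{S^*,S'}.$$
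The error is thus at most the largest error over the pairs containing $S^*$. Counting all functionals, there are at most $2d^{s+1}$ estimators to control.

Let $h=A\psi$, and let $\Omega$ be the event that $\Delta\le Ch^{\beta-\alpha}$ for all of them. We have $nh^D=A^{2\beta+D}uh^{-2\beta}$, so a large constant $A$ absorbs any factor $C^D$.

- On $\mathcal F$, under (3), Proposition 2 gives $\mathbb P[\Omega^c]\le n^{-4}$.
- On $\mathcal F^\circ$, apply Lemma 2 to $V=[-h,h]^{S^*\cup S'}$. Its weights have $B(w)\le Lh^\beta\|w\|_1$, and $N_h\ge vh^{-2\beta}$. For large $A$ this gives $\mathbb P[\Omega^c]\le\exp(-2uh^{-2\beta})$.

In both cases $\mathbb P[\Omega^c]\le\min(e^{-u}/2,\,C\psi^{4\beta})$. On $\Omega$, by (2), all errors are at most $2\Delta$ except with probability $4d^{s+1}e^{-v/2}\le e^{-u}/2$. Since $v\ge s\ell$, the maximum of $d^s$ Gaussian variables of variance at most $Ch^{2\beta}/v$ has fourth moment at most $Ch^{4\beta}$. Truncation handles $\Omega^c$.

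*Rule 2.* When (3) fails, $(\bar u/u)^{1/(2\beta+s)}\le C$. Hence $h\le C\psi$, and $h\le1/(l+1)$ if $c_0$ is small.

Apply Lemma 2 and (2) at each of the at most $(3sn)^s$ grid points for $S^*$. For large $A$, all grid estimates are within $Ch^\beta$ of $f$, except with probability $e^{-u}n^{-2}/2$. Functions of $\mathcal F$ vary by at most $Ch^\beta$ on a grid cell. So, on this event and for a suitable $A'\ge1$ not depending on $A$,
$$\sup_Q|\tilde f_{S^*}-f|\le\tau.$$

Condition on the first half of the sample, and assume that this bound holds. Fix $S$, and write $F=\tilde f_{S^*}-\tilde f_S$, $E=E_{S^*,S}$ and $K=S\cup S^*$. By Lemma 1, there is $C_1$ such that $|F(t)|>C_1\tau$ implies $|\Xi_hF(t,y)|>4\Lambda\tau$ for every $y$.

Suppose such a point $t$ exists. For every $y$, one of the $3(l+1)$ points defining $\Xi_hF(t,y)$ then lies in $E$. For $y\sim\lambda_K$, each of these points has density at most $h^{-s}$. Therefore
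$$\lambda_K(E)\ge h^s/(3(l+1)).$$

For $X_i\in E$ we have $|F(X_i)|\ge4\tau$, so
$$(Y_i-\tilde f_S(X_i))^2-(Y_i-\tilde f_{S^*}(X_i))^2\ge F(X_i)^2/2+2F(X_i)e_i.$$
Let $N_E$ be the number of observations of the second half in $E$. The probability that $S^*$ does not beat $S$ is at most
$$\mathbb E\exp\big(-N_E\tau^2/(2\sigma^2)\big)\le\exp(-c\,np^{2s}h^{s+2\beta}).$$
For large $A$, the sum over $S$ is at most $e^{-u}n^{-2}/2$.

Outside these events, the criterion defining $\widehat S$ is at most $C_1\tau$ at $S^*$, and hence at $\widehat S$. One of $S^*,\widehat S$ does not beat the other, so $\sup_Q|\tilde f_{\widehat S}-f|\le(C_1+1)\tau$. Formula (5) gives the bound on the derivatives. The moment bound follows because $n^{-2}\le C\psi^{4\beta}$. $\square$

We turn to the lower bound.

**Lemma 3.** *Let $P_1,\dots,P_M$ have likelihood ratios $L_j$ with respect to $P_*$. Suppose that $\mathbb E_*L_jL_k=1$ for $j\ne k$, and that $n(\mathbb E_*L_j^2-1)\le\frac18\log(1+M)$. Then $M^{-1}\sum_jP_j^{\otimes n}$ is within total variation $1/5$ of $P_*^{\otimes n}$. If $M\ge2$, every rule for identifying $j$ errs with average probability at least $1/5$.*

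*Proof.* The $\chi^2$ divergence of the mixture is at most $((1+M)^{1/8}-1)/M\le1/8$. For disjoint events $E_j$, Cauchy–Schwarz gives $M^{-1}\sum_jP_j^{\otimes n}(E_j)\le(1+M)^{1/16}M^{-1/2}$. This is at most $4/5$ when $M\ge2$. $\square$

Let $J_0=\{1,\dots,s-1\}$ and $M=d-s+1$, so that $\ell\le2s\log(1+M)$. Take a smooth function $\chi$, supported in $[-1,3]$ and odd about $1$, with $\chi(0)=\chi'(0)=1$. Take a smooth $\Phi$ supported in $[-1,1]$ with $\Phi(0)=1$. For small constants $c_1,c_2$, put $r=c_2\psi_s\le1/3$ and $a=c_1r^\beta$. For $s\le j\le d$ define
$$\xi_j(t)=a\,\chi(t_j/r)\,\Phi\Big(\frac{\|t_{J_0}\|_2^2}{sr^2}\Big),\qquad f_j^\pm(t)=\kappa\sum_{i\in J_0}t_i\pm\xi_j(t).\tag{8}$$

The derivatives of $(y,y')\mapsto\chi(y)\Phi(\|y'\|_2^2)$ along Euclidean unit vectors are bounded independently of the dimension. Also $\|t_{J_0}\|_2\le\sqrt s\,\|t\|$. So the Taylor remainder of $\xi_j$ at distance $\theta r$ is at most $Ca\min(\theta^l,\theta^{l+1})\le Ca\theta^\beta$. Thus $f_j^\pm\in\mathcal F$ for small $c_1$, and $f_j^\pm\in\mathcal F(\kappa)$ when $\kappa\le a/r$.

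Let $X$ be uniform on $Q$. The Euclidean ball of radius $\sqrt s$ in $\mathbb R^{s-1}$ has volume at most $C^s$. Hence $\mathbb E\xi_j^2\le Ca^2(Cr)^s$.

Define $P_*$ by averaging over $X_j$ the conditional law of $Y$ under $f_j^\pm$. The result depends neither on $j$ nor on the sign, because $\chi(X_j/r)$ has a symmetric law. Under $P_*$, given $(X_{J_0},Y)$, the likelihood ratios for distinct $j$ are independent with mean one. So $\mathbb E_*L_jL_k=1$.

Put $z=\mathbb E[\xi_j^2\mid X_{J_0}]/\sigma^2$, and take $c_1$ so small that $|\xi_j|\le\sigma$. Subtract the linear part from $Y$. By Jensen's inequality, its conditional density under $P_*$ is then at least $e^{-z/2}$ times the $\mathcal N(0,\sigma^2)$ density. Therefore
$$\mathbb E_*[L_j^2\mid X_{J_0}]\le e^{z/2}\,\mathbb E[e^{\xi_j^2/\sigma^2}\mid X_{J_0}]\le e^{z/2}(1+2z)\le1+4z.$$
It follows that $n(\mathbb E_*L_j^2-1)\le C(Cc_2)^s\ell$. For $c_2$ small, independently of $s$, Lemma 3 applies to each of the families $(f_j^+)$ and $(f_j^-)$. This proves Theorem 1(ii). $\square$

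### 4.2. Proof of Theorem 2

The upper bounds follow from Proposition 1 with $u=\ell$. If $\psi>c_0$, the estimator $0$ suffices.

For the lower bounds we use a standard fact. If two mixtures of sample laws, one with $f(0)=a$ and one with $f(0)=-a$, are within total variation $1/2$, then the minimax risk is at least $a^2/2$. Applied to (8) with $\kappa=0$, it gives $R(\mathcal F)\ge c\psi_s^{2\beta}$. This also settles $\mathcal F^\circ$ when $d=s$.

Suppose now that $d>s$, and put $q=\min(s,d-s)$, so that $\bar s=s+q$. Choose a set $I$ of $s-q$ coordinates, and $2M$ further disjoint blocks of $q$ coordinates, where $M=\lfloor(d-s+q)/(2q)\rfloor\ge1$. Then $\ell\le4s\log(1+M)$. Give half of the blocks the sign $\omega_b=1$ and the others the sign $\omega_b=-1$. Put
$$r=c_2\psi_{\bar s}\le1/4,\qquad \eta=r^q,\qquad a=c_1r^\beta.$$
Say that block $b$ is *in* if $\|X_b\|\le r$, and *out* otherwise.

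*Auxiliary laws.* The coordinates outside the blocks are independent and uniform. If $\|X_I\|>r$, the blocks are also uniform and $Y=e$. Otherwise we proceed as follows.

- Draw $W$, equal to $0$ with probability $\eta^2$ and to $\pm1$ with equal remaining probabilities.
- Call block $b$ *active* if $W\in\{0,\omega_b\}$. Active blocks are in with probability $1/3$, independently. The other blocks are out.
- Given these statuses, the blocks are independent and uniform on the corresponding regions.
- Put $Y=aV+e$, where $V=\pm1$ has the conditional mean given below.

Put $\pi=(1-2\eta)W$. Let $\zeta_b$ be $1$ if $b$ is in, $-1/2$ if $b$ is active and out, and $0$ if $b$ is inactive. Define $P_*$ and $P_b$ by
$$\mathbb E_*[V\mid W,X]=\pi,\qquad\mathbb E_b[V\mid W,X]=\pi+\zeta_b(\omega_b-\pi).$$
Under $P_b$, we have $V=\omega_b$ when $b$ is in. When $b$ is out, each value of $V$ has conditional probability at least $\eta$. This probability is at least $1/4$ if $W=0$ or if the value equals $W$.

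Reveal $W$ to the statistician. Let $\varphi_\pm$ be the densities of $\mathcal N(\pm a,\sigma^2)$. On $\{\|X_I\|\le r\}$,
$$L_b=1+\zeta_b(\omega_b-\pi)\frac{\varphi_+-\varphi_-}{(1+\pi)\varphi_++(1-\pi)\varphi_-}(Y),$$
and $L_b=1$ elsewhere. Under $P_*$, given $(X_I,W,Y)$, the $\zeta_b$ are independent and centered. So $\mathbb E_*L_bL_{b'}=1$ for $b\ne b'$.

The denominator is at least one of $\varphi_\pm$, and $\int(\varphi_+-\varphi_-)^2/\varphi_\pm\le Ca^2$. Moreover $\mathbb E[\zeta_b^2(\omega_b-\pi)^2\mid X_I]\le3\eta^2$. Hence
$$\mathbb E_*L_b^2-1\le Cr^{s-q}\eta^2a^2=Cr^{\bar s}a^2.$$
For small $c_2$, Lemma 3 applies to the positive blocks and to the negative blocks.

*Realization in the model.* Cut $[-1,1]^q\setminus[-r,r]^q$ into $N$ pairs of sets, all of equal measure. Let $\epsilon$ be a random function that takes opposite signs on the two sets of each pair, with independent fair signs across pairs. Define
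$$f_{b,\epsilon}(t)=a\,\mathbf 1_{\|t_I\|\le r}\big(\omega_b\mathbf 1_{\|t_b\|\le r}+\epsilon(t_b)\mathbf 1_{\|t_b\|>r}\big).$$
This function equals $a\omega_b$ on $\{\|t_{I\cup b}\|\le r\}$ and is bounded by $a$. So it belongs to $\mathcal F^\circ$ for small $c_1$.

Modify $P_b$ by drawing $X_b$ uniformly on $\{\epsilon=V\}$ when $\|X_I\|\le r$ and $b$ is out. Then $Y=f_{b,\epsilon}(X)+e$. The modification multiplies the density of each such observation by $1+V\epsilon(X_b)$. The product of these factors has mean one over $\epsilon$, unless two observations fall in the same pair. That event has probability at most $n^2/N$. As $N\to\infty$, the mixture over $\epsilon$ therefore converges in total variation to $P_b^{\otimes n}$.

*Verification of Assumption 2.* The claim is clear given $\|X_I\|>r$, so condition on a value of $X_I$ with $\|X_I\|\le r$. Let $\mathcal B$ be a set of blocks containing $b$. Prescribe their statuses, with $i\le2$ of them in. If $b$ is out, prescribe $V$ as well.

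This event has probability at least $c\,3^{-|\mathcal B|}\eta^i$, with $c$ absolute. To see this, take $W=0$ if $i=2$. If $i=1$, take $W$ equal to the sign of the block that is in. If $i=0$, take $W$ equal to the prescribed value of $V$. Since $[-r,r]^q$ has uniform measure $\eta$, the joint density of these blocks is at least $c\,3^{-|\mathcal B|}$ wherever at most two are in.

A set $K$ with $|K|\le2s$ contains at most two whole blocks, because either $q=s$ or $M=1$. Let $\mathcal B$ consist of $b$ and the blocks meeting $K$. Each block of $\mathcal B$ not contained in $K$ has a coordinate outside $K$. Integrating that coordinate over $[-1,1]\setminus[-r,r]$ forces the block out and costs a factor at least $1/2$. So $X_K$ has density at least $c\,6^{-|K|-1}\ge p_0^{|K|}$ for $K\neq\emptyset$.

For large $N$, the two mixtures are within total variation $1/2$. Thus $R(\mathcal F^\circ)\ge a^2/2$. $\square$

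### 4.3. Proof of Theorem 3

(i) Put $N=n^{2\beta/(2\beta+d^*)}$ and $h=An^{-1/(2\beta+d^*)}$, with $A$ large. If $h>1$, then $N$ is bounded and the claim is trivial. Otherwise apply Lemma 2 to $[-h,h]^J$. It shows that $\Delta^2\le C/N$ for $\widehat f_J$, except with probability $Ce^{-cN}$. The error never exceeds $2f_{\max}$, so (2) gives
$$\mathbb P[|\widehat f_J-f(0)|\ge\varepsilon]\le Ce^{-cN\varepsilon^2}.$$
Splitting according to whether $\widehat J=J$ proves (i).

(ii) The lower bound follows from (8), as in Section 4.2. For the upper bound take $u=\ell$. By Proposition 1, the event
$$\Omega=\{\widehat J=J,\ |\widehat T_0-f(0)|\le C\psi_s^\beta\}$$
has probability at least $1-e^{-\ell}$. Project $\widehat f_{\widehat J}$ onto $[\widehat T_0-C\psi_s^\beta,\ \widehat T_0+C\psi_s^\beta]$. On $\Omega$, the error is at most that of $\widehat f_J$, whose risk is at most $C/N\le Cn^{-2\beta/(2\beta+s)}$. By Cauchy–Schwarz and the fourth moment bound, the contribution of $\Omega^c$ is at most $C\psi_s^{2\beta}e^{-\ell/2}\le Cn^{-2\beta/(2\beta+s)}$. $\square$

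### 4.4. Proof of Theorem 4

*Lower bound.* Keep $q$, $I$ and $\epsilon$ as in Section 4.2, with just two blocks $b_\pm$. Put $r=c_2n^{-1/(2\beta+D')}$ and $a=c_1r^\beta$.

Under hypothesis $\pm$, let $f=0$ if $\|t_I\|>r$. Otherwise let $f=\pm a$ if $b_\pm$ is in, and $f=2a\epsilon(t_{b_\pm})$ if it is out. The design has density $1\mp\epsilon(t_{b_\pm})/2$ where $\|t_I\|\le r$, $b_\pm$ is out and $b_\mp$ is in. It has density $1$ elsewhere on $Q$. These functions and designs are admissible.

As before, the mixtures over $\epsilon$ converge to product laws $P_\pm^{\otimes n}$. Under both, $X$ is uniform. The conditional laws of $Y$ differ only on two regions.

- On a region of measure at most $2r^s$, exactly one block is in. One signal is constant there, and the other is that constant plus a centered variable $Z$ with $|Z|\le3a$. If $Z'$ is an independent copy of $Z$, the $\chi^2$ divergence is $\mathbb Ee^{ZZ'/\sigma^2}-1\le Ca^4$.
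- On a region of measure $r^{s+q}$, both blocks are in, and the signals are $a$ and $-a$.

The squared Hellinger distance between $P_+$ and $P_-$ is thus at most $C(r^sa^4+r^{s+q}a^2)\le Cr^{2\beta+D'}$. For small $c_2$, the risk is at least $a^2/2$.

*Upper bound.* If $q\le2\beta$, use Theorem 2. Otherwise put $r=(A\log(2dn)/n)^{1/(4\beta+s)}$, which we may assume small. Fix $S,S'$ of size $s$, and write $K=S\cup S'$ and $I=S\cap S'$.

For $H\in\{S,S',I\}$, fit by least squares a polynomial $\widehat P_H$ of degree $l$ in $t_H$ on the region
$$V_H=\{t:\ \|t_K\|\le1,\ \|t_H\|\le r\}.$$
Let $\widehat v_H$ be the residual mean square. If $|\widehat v_S-\widehat v_{S'}|>A'r^{2\beta}$, output the value at $0$ of whichever of $\widehat P_S,\widehat P_{S'}$ has the smaller residual mean square. Otherwise output $\widehat P_S(0)+\widehat P_{S'}(0)-\widehat P_I(0)$. Combine these symmetric outputs as in Rule 1, and truncate.

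Suppose $f\in\mathcal F_S^\circ$. Let $P_H$ be the population fit, and $v_H=\mathbb E[(f-P_H)^2(X)\mid X\in V_H]$. The pair $(\widehat P_H(0),\widehat v_H)$ is a smooth function of finitely many local empirical moments of $(X_H/r,Y)$, and the population Gram matrices are uniformly well conditioned. Since $nr^{s+4\beta}=A\log(2dn)$, Bernstein's inequality gives, for large $A$,
$$|\widehat P_H(0)-P_H(0)|+|\widehat v_H-\sigma^2-v_H|\le Cr^{2\beta},$$
simultaneously for all $S'$ and $H$, with probability at least $1-1/n$.

By (1), $v_S\le L^2r^{2\beta}$ and $|P_S(0)-f(0)|\le Cr^\beta$. For large $A'$, the output is therefore either $\widehat P_S(0)$, which is accurate, or the three-term expression. In the latter case $v_{S'}\le Cr^{2\beta}$, and it remains to show that $|P_{S'}(0)-P_I(0)|\le Cr^\beta$.

On each $V_H$, the $L_2$ norms under the conditional design law and under the uniform law are equivalent. Let $\bar P(t_I)$ be the average of $P_{S'}$ over $t_{S'\setminus S}\in[-r,r]^{S'\setminus S}$. As $f$ does not depend on these coordinates, Jensen's inequality gives $\|f-\bar P\|_{L_2}\le Cr^\beta$ under the uniform law on $V_{S'}$. The same norm is obtained on $V_I$, because $t_S$ has the same law under both.

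Hence $P_{S'}$ and $P_I$ are both within $Cr^\beta$ of $\bar P$ in these norms. By equivalence of norms on polynomials, the same holds for their values at $0$. The risk is thus at most $C(r^{2\beta}+1/n)\le Cr^{2\beta}$. $\square$
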